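# Lossless polar Walsh transforms and exact removal of banding noise on the pixel lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Rohida, Shukla and Vedula remove circular and azimuthal banding noise by resampling an image on a polar grid and filtering its Walsh spectrum. The resampling loses information, and their hybrid algorithm has a nominal cost of order $R^2$ for an image of radius $R$. We address both limitations. First, we construct a polar Walsh transform that is exactly orthogonal on the pixels and has an exact quantum circuit with $\widetilde O(\log R)$ gates, which is optimal up to powers of $\log\log R$. Second, we prove that radial and azimuthal Walsh functions, sampled on the pixels, have maximal correlation at most $R^{-1/4+o(1)}$, even for bands one pixel wide. The exponent is sharp. Consequently, the orthogonal projection that cancels all banding noise can be applied to a quantum image, with error $\varepsilon$, using $\widetilde O(\log^2(R/\varepsilon))$ gates. Classically, it can be applied in linear time to any inverse-polynomial accuracy. No smoothness of the image is assumed.

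## 1 Introduction

Quantum algorithms such as those of Shor [1] and Grover [2] exploit the fact that Fourier and Walsh-Hadamard transforms of length $N$ need only polylogarithmically many gates. The Walsh-Hadamard transform has also been used for filtering and edge detection in images [3, 4].

For noise with circular symmetry, a standard approach is to resample the image in polar coordinates [5]. Rohida, Shukla and Vedula [6] combined this approach with polar Walsh basis functions. Their algorithm averages the pixels in each cell of an $N_1\times N_2$ polar grid and fills empty cells by interpolation. It then deletes the first row and column of the Walsh spectrum, except for the constant term. This method has three limitations:

- All detail inside a cell is lost.
- Interpolated values may come from other bands, so the noise need not cancel exactly.
- The cost is $O(N_1N_2)$ even before state preparation and repeated measurements are counted.

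Other polar conversions are known. The resampling method of Kitaev and Webb [7] was recently shown by Prakash et al. [8, Theorem 1.4] to implement changes of coordinates with polylogarithmically many gates. That result is approximate, and it requires smooth functions on a sufficiently fine grid. Chaudhary et al. [9] match square rings bijectively with circular rings, but this moves pixels by distances proportional to their radius. Laczkovich [10] characterized the point sets that can be matched to a lattice with bounded displacement, without providing a fast algorithm for the matching. Spiral point sets and digital rays are studied in [11] and [12].

In this work, we obtain three results for arbitrary images at their native resolution.

1. **A lossless transform** (Theorem 3.1, Corollary 3.2). Every equal-area polar cell is assigned the same number of pixels, each within a bounded distance of the cell. The resulting polar Walsh transform has an exact circuit of size $\widetilde O(\log R)$.
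2. **Near-orthogonality of the two kinds of noise** (Theorem 4.3). Their maximal correlation is $R^{-1/4+o(1)}$ on grids of pixel resolution.
3. **Removal of the noise without resampling** (Theorem 4.5). This takes $\widetilde O(\log^2(R/\varepsilon))$ gates, or $O(R^2)$ classical operations when $\varepsilon=R^{-O(1)}$.

To our knowledge, these results are new. The filter uses the classical method of alternating projections [13], and our contribution is its convergence rate on the pixel lattice and its circuit. Annular states on a Cartesian grid are also prepared, using area sums and amplitude amplification, by Guan, Katiyar and Luo [14].

Our circuits take and return amplitude-encoded images. We claim no speedup for loading or reading out an entire image.

Section 2 collects the tools we use. Section 3 constructs the lossless transform. Section 4 analyzes banding noise and presents the filter, followed by examples. Section 5 concludes.

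### 1.1 Notation

- We identify $\mathbb R^2$ with $\mathbb C$. A pixel is a point of $\mathbb Z^2$, and $\arg 0=0$.
- $X\ll Y$ means $X=O(Y)$. Constants may depend on the parameters $\delta$ and $\kappa$ below, and on the order of a derivative.
- $\widetilde O(b)$ means $O(b\log^c b)$ for an absolute constant $c$.
- For integers, $s\cdot k$ is the bitwise dot product modulo 2.
- Gates act on one or two qubits, or are Toffoli gates.

## 2 Walsh-Hadamard transforms and other tools

The Walsh-Hadamard transform on $b$ qubits is
$$H^{\otimes b}|k\rangle=2^{-b/2}\sum_s(-1)^{s\cdot k}|s\rangle .$$
We use natural order. Passing to sequency order costs $O(b)$ further gates [4]. We also use the following published results.

**(T1) Arithmetic.** Multiplication, division, square roots and elementary functions can be evaluated to $b$ bits by uniform Boolean circuits of size $\widetilde O(b)$ [15, 16]. If an injection $\phi$ and its inverse have circuits of size $s$, then $|x\rangle\mapsto|\phi(x)\rangle$ has an exact reversible circuit of size $O(s)$ that resets its workspace [17].

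**(T2) Fixed-point search** [18]. Suppose the marked part of a state has norm at least a known positive constant. Then its normalization can be prepared within distance $\eta$, up to a phase, with $O(\log(1/\eta))$ calls to the preparation, its inverse and the marking test.

**(T3) Lattice points** [19]. A disk of radius $r$ about the origin contains $\pi r^2+O(r^{2/3}+1)$ pixels. For $\nu\ge1$ and every $\delta>0$, the equation $|p|^2=\nu$ has $O(\nu^\delta)$ solutions.

**(T4) Linear forms in logarithms** [20]. Let $\alpha_1,\alpha_2\in\mathbb Q(\mathrm i)^\times$, and let $h_j\ge1$ bound both the logarithmic height of $\alpha_j$ and $|\log\alpha_j|$. If $b_1,b_2\in\mathbb Z$ and $\Lambda=b_1\log\alpha_1+b_2\log\alpha_2\neq0$, then
$$-\log|\Lambda|\le O\big(h_1h_2\log(2+|b_1|+|b_2|)\big).$$

## 3 Walsh basis functions in polar coordinates

Let $N_1,N_2\ge2$ be powers of two, and put $r_k=R((k+1)/N_1)^\gamma$. Following [6], $\gamma=1/2$ gives the *uniform area measure* and $\gamma=1$ the *uniform radial measure*.

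Ring $k$ is the set $r_{k-1}\le r<r_k$, and sector $q$ is the set $2\pi q/N_2\le\theta<2\pi(q+1)/N_2$. Their intersection is the cell $S(k,q)$. The polar Walsh function $W_{s,t}$ equals $(-1)^{s\cdot k+t\cdot q}$ on $S(k,q)$.

### 3.1 A lossless polar image representation

For $\nu=\sum_l\nu_l2^l$, let $\varphi(\nu)=\sum_l\nu_l2^{-l-1}$ be the van der Corput sequence. Define the spiral
$$z_\nu=\sqrt{\nu/\pi}\;e^{2\pi\mathrm i\varphi(\nu)},\qquad \nu=0,1,2,\dots$$

**Theorem 3.1.** *There are an absolute constant $c_0$ and a bijection $\nu\mapsto p_\nu$ from the nonnegative integers to $\mathbb Z^2$ such that $|p_\nu-z_\nu|\le c_0$. On $b$-bit inputs, the bijection and its inverse have uniform Boolean circuits of size $\widetilde O(b)$.*

The idea is to round cumulative areas instead of coordinates. The rounding errors then telescope, and no lattice points need to be counted.

*Proof.* **Step 1: shells.** Put $a_0=0$, $d_0=64$ and $a_{j+1}=a_j+d_j$. For $j\ge1$, take $d_j=2^{u+3}$ when $4^u\le a_j<4^{u+1}$. Explicitly,
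$$a_j=4^u+l\,2^{u+3}\quad\text{for}\quad j=3\cdot2^{u-3}-2+l,\qquad u\ge3,\quad 0\le l<3\cdot2^{u-3}.$$
Thus $d_j$ divides $a_j$. The radii $\sigma_j=\sqrt{8a_j/\pi}$ satisfy
$$3<\sigma_{j+1}-\sigma_j<13,\qquad d_j\asymp\sigma_{j+1}.$$

**Step 2: one octant.** The region $O_j=\{0\le y\le x,\ x^2+y^2\le\sigma_j^2\}$ has area $a_j$. Its row at height $y$ has length
$$\lambda_j(y)=\sqrt{\sigma_j^2-y^2}-y\qquad(0\le y\le\sigma_j/\sqrt2),$$
and $\lambda_j=0$ beyond this range. On its support, $\lambda_j$ has slope between $-2$ and $-1$.

Let $F_j(y)=\int_0^y\lambda_j$. For integers $y\ge0$, compute $F_j(y)$ with error less than $1/8$ by a fixed algorithm, and round the result to the nearest integer $T_j(y)$. Then $|T_j-F_j|<5/8$, and $T_j=F_j$ whenever $F_j$ is an integer. Put $L_j(y)=T_j(y+1)-T_j(y)$. We claim that
$$0\le L_j(y)\le L_{j+1}(y).\tag{3.1}$$

If $F_j(y+1)-F_j(y)\ge1/4$, the two approximations are correctly ordered, so $L_j(y)\ge0$. Otherwise $y+1>\sigma_j/\sqrt2$. Then $F_j(y+1)=a_j$, and both approximations round to $a_j$. This proves the first inequality.

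The second inequality follows from the first when $y\ge\sigma_j/\sqrt2$, because then $L_j(y)=0$. For smaller $y$ and $t\in[y,y+1]$, we have
$$\lambda_{j+1}(t)-\lambda_j(t)\ge\sigma_{j+1}-\sigma_j-\sqrt2>3/2.$$
Hence the integer $L_{j+1}(y)-L_j(y)$ exceeds $3/2-4\cdot5/8=-1$, and (3.1) follows.

Since $L_0=0$ and $L_j(y)\to\infty$ as $j\to\infty$, the sets
$$\Lambda_j=\{(x,y)\in\mathbb Z^2:\ y\ge0,\ L_j(y)\le x-y<L_{j+1}(y)\}$$
partition the pixels with $0\le y\le x$. Telescoping gives $|\Lambda_j|=d_j$. Listing $\Lambda_j$ row by row gives $(x,y)$ the rank
$$i=T_{j+1}(y)-T_j(y)+x-y-L_j(y)\in[0,d_j).\tag{3.2}$$

**Step 3: position.** We show that
$$(x,y)=\sigma_je^{\pi\mathrm i\,i/(4d_j)}+O(1).\tag{3.3}$$
This is trivial for bounded $j$. For large $j$, a nonempty row has $y<\sigma_{j+1}/\sqrt2$, so we may write $y=\sigma_j\sin\theta$ with $0\le\theta\le\pi/4+O(1/\sigma_j)$. Both $L_j(y)$ and $L_{j+1}(y)$ equal $\lambda_j(y)+O(1)$. Therefore $x=\sigma_j\cos\theta+O(1)$.

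By (3.2), $i$ is within $O(1)$ of the area of the part of $O_{j+1}\setminus O_j$ below height $y$. This shell has bounded width, so that area is within $O(1)$ of the area of its part with argument below $\theta$. Thus $i=4\theta d_j/\pi+O(1)$, which gives (3.3).

**Step 4: the plane.** The quadrant $x,y\ge0$ of $\mathbb Z^2$ is the disjoint union of $\{0\le y\le x\}$ and its image under $(x,y)\mapsto(y,x+1)$. Reflections in the lines $x=-1/2$ and $y=-1/2$ then partition $\mathbb Z^2$ into eight copies of the octant. Each of the eight maps is within $O(1)$ of a symmetry of the square.

Concatenate the eight copies of $\Lambda_j$ counterclockwise, reversing the ranks in the mirrored copies. With $D_j=8d_j$, this gives a bijection onto $\mathbb Z^2$,
$$\tau(j,i)=\sigma_je^{2\pi\mathrm i\,i/D_j}+O(1),\qquad j\ge0,\quad 0\le i<D_j.\tag{3.4}$$

For $8a_j\le\nu<8a_{j+1}$, let $i$ be the reversal of the lowest $\log_2D_j$ bits of $\nu$, and set $p_\nu=\tau(j,i)$. Each $i$ occurs exactly once. Moreover, $\varphi(\nu)=i/D_j+O(1/D_j)$ and $\sqrt{\nu/\pi}=\sigma_j+O(1)$. Hence $p_\nu=z_\nu+O(1)$.

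**Step 5: cost.** With $y$ capped at $\sigma_j/\sqrt2$,
$$F_j(y)=\tfrac12\Big(y\sqrt{\sigma_j^2-y^2}+\sigma_j^2\arcsin(y/\sigma_j)-y^2\Big).$$
Given a pixel, its radius leaves $O(1)$ candidates for $j$. We test them with the definition of $\Lambda_j$ and then apply (3.2). Given $\nu$, Step 1 determines $j$, and (3.3) leaves $O(1)$ candidates for $y$. The correct one satisfies
$$T_{j+1}(y)-T_j(y)\le i<T_{j+1}(y+1)-T_j(y+1),$$
where $i$ is the rank within the octant, and (3.2) then gives $x$. Each direction uses $O(1)$ evaluations to $O(b)$ bits, so (T1) applies. ∎

### 3.2 The polar Walsh transform of an image

Use the uniform area measure. Let $m\ge1$ be a power of two, and put $2^b=mN_1N_2=\pi R^2$. The set $P^*=\{p_\nu:\nu<2^b\}$ contains every pixel with $|p|<R-c_0$ and none with $|p|\ge R+c_0$.

Write each $\nu<2^b$ as
$$\nu=(km+h)N_2+\operatorname{rev}(q),\qquad 0\le h<m,\quad 0\le q<N_2,\tag{3.5}$$
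where $\operatorname{rev}$ reverses $\log_2N_2$ bits. Then $|z_\nu|^2/R^2\in[k/N_1,(k+1)/N_1)$ and $\varphi(\nu)\in[q/N_2,(q+1)/N_2)$. In other words, $z_\nu\in S(k,q)$. This leads to Algorithm 1.

> **Algorithm 1: Lossless polar Walsh transform**
>
> **Input:** A state $\sum_{p\in P^*}x(p)|p\rangle$.
>
> **Output:** The state of its polar Walsh coefficients.
>
> 1. Apply $|p_\nu\rangle\mapsto|\nu\rangle$.
> 2. Reorder the bits to obtain $|k,h,q\rangle$, using (3.5).
> 3. Apply $H^{\otimes b}$.

**Corollary 3.2.** *Every cell is assigned exactly $m$ pixels, each within distance $c_0$ of it. The functions*
$$w_{s,h',t}(p_\nu)=2^{-b/2}(-1)^{h'\cdot h}\,W_{s,t}(z_\nu)$$
*form an orthonormal basis for images on $P^*$. Algorithm 1 changes to this basis exactly with $\widetilde O(\log R)$ gates. Any exact circuit for this transform needs $\Omega(\log R)$ gates.*

*Proof.* By (3.5), these functions are the rows of $H^{\otimes b}$, up to a relabelling of the columns. The gate bound follows from Theorem 3.1 and (T1). A single pixel is mapped to a state with $2^b$ nonzero amplitudes, so each of the $b$ output qubits must be acted on by some gate. ∎

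When $m=1$, every pixel is matched with its own cell. Thus the correspondence that is only approximately one-to-one in [6] becomes a bijection.

## 4 Algorithm for removal of periodic banding noises

Algorithm 1 may displace the edge of a band by up to $c_0$ pixels, which matters when the bands are narrow. We therefore filter directly on the original pixels.

From now on, $R$ is a sufficiently large integer, $n=\lceil\log_2R\rceil$, and $P=\{p\in\mathbb Z^2:|p|<R\}$. Either measure may be used. We assume
$$N_1,N_2\le6R.\tag{4.1}$$
Then every ring has width at least $1/12$, and every sector has angle $\alpha=2\pi/N_2\ge\pi/(3R)$.

*Circular banding noise* is any function on $P$ that is constant on rings. *Azimuthal banding noise* is any function on $P$ that is constant on sectors. These spaces are spanned by the functions $W_{s,0}$ and $W_{0,t}$, respectively.

Let $A$, $B$ and $C$ replace each pixel value by the mean over its ring, its sector and all of $P$, respectively. These operators are orthogonal projections on $\ell^2(P)$, and so are $A_0=A-C$ and $B_0=B-C$.

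Let $\Pi$ be the orthogonal projection onto $(\operatorname{ran}A_0+\operatorname{ran}B_0)^\perp$. For circular noise $f$ and azimuthal noise $g$,
$$\Pi(x+f+g)=\Pi x+C(f+g).\tag{4.2}$$
So $\Pi$ cancels all the noise except its mean, which is also retained in [6]. Every linear filter with this property has a kernel containing that of $\Pi$.

On a polar array, deleting the first row and column of the Walsh spectrum amounts to subtracting the centered row and column means, and these two operations commute. On the pixels, $A_0$ and $B_0$ need not commute. The relevant quantity is their maximal correlation,
$$\rho=\|A_0B_0\|.$$

### 4.1 Correlation between circular and azimuthal noise

**Lemma 4.1.** *A nonempty ring of outer radius $r$ and width $w$ contains $\gg(r+1)(w+1)$ pixels. Every sector contains $\gg R^2\alpha$ pixels.*

*Proof.* By (T3), the ring contains at least $\pi rw-O(r^{2/3}+1)$ pixels. Since $w\ge1/12$, this suffices for large $r$. For bounded $r$, one pixel suffices.

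A sector contains $\gg R\alpha$ disjoint subsectors of angle $\pi/(3R)$. After a lattice symmetry, such a subsector lies within $\pi/4+o(1)$ of the positive $x$-axis. It is crossed by $\gg R$ vertical lattice lines at radii between $0.97R$ and $R$. Each crossing has length at least $1.94R\sin(\pi/(6R))>1$, and so contains a pixel. ∎

The main estimate is an inequality of large sieve type.

**Lemma 4.2.** *Let $f$ be constant on rings, and put*
$$\mathcal S(\ell)=\sum_{p\in P\setminus\{0\}}f(p)e^{-\mathrm i\ell\arg p}.$$
*For every $\delta>0$ and $L\ge R$,*
$$\sum_{0<|\ell|\le L}|\mathcal S(\ell)|^2\ll LR^{1/2+\delta}\|f\|^2.$$

*Proof.* We may assume that $\delta$ is small. Regard $f$ as a step function of $r$ that vanishes on empty rings and outside $[0,R)$. Put $f_j^*=\sup_{|r-j|\le2}|f(r)|$. Lemma 4.1 gives
$$\sum_{j\ge0}(j+1)(f_j^*)^2\ll\|f\|^2.$$

The square roots of integers are more than $1/(3R)$ apart in $[0,R+1]$. We can therefore move each jump of $f$ in $r>0$ by at most $1/(6R)$, without changing any pixel value, so that it lies at least $1/(6R)$ from all these square roots. Convolve with a smooth probability density at scale $1/R$, supported in $(-1/(6R),1/(6R))$. The resulting function $\tilde f$ agrees with $f$ at every nonzero pixel.

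Take a smooth partition of unity $\sum_X\psi(r/X)=1$ on $r\ge1$, where $X=1,2,4,\dots$ and $\psi$ is supported in $[1/2,2]$. Only $X\le2R$ contribute. For one such $X$, put
$$h(r)=\tilde f(r)\psi(r/X),\qquad E=\sum_{X/2-1\le j\le2X+1}(f_j^*)^2,\qquad \mathcal S_X(\ell)=\sum_{p\in\mathbb Z^2}h(|p|)e^{-\mathrm i\ell\arg p}.$$
Then $XE\ll\|f\|^2$. There are $O(\log R)$ values of $X$ and $\delta$ is arbitrary, so it suffices to prove
$$\sum_{0<|\ell|\le L}|\mathcal S_X(\ell)|^2\ll R^{4\delta}LX^{3/2}E.\tag{4.3}$$

**Case 1: $L\ge X^{3/2}$.** We use Gallagher's device [21]. The function $\max(0,1-L|\theta|)$ on $[-\pi,\pi]$ has nonnegative Fourier coefficients, and they are $\gg1/L$ for $|\ell|\le L$. Hence the left side of (4.3) is
$$\ll L\sum_p|h(|p|)|^2\,\#\{p':0<|p'|\le2X,\ \angle(p,p')\le1/L\}.$$

Let $v$ be the primitive lattice vector in the direction of $p$. The integer $\det(v,p')$ has absolute value at most $2X|v|/L$, and each value occurs $O(X/|v|)$ times. The number of $p'$ is therefore
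$$\ll X/|v|+X^2/L\le X/|v|+X^{1/2}.$$

Since $\sum_p|h(|p|)|^2\ll XE$, the pixels with $|v|>X^{1/2}$ contribute $O(LX^{3/2}E)$. For each remaining $v$, the sum of $|h|^2$ over its multiples is $O(E)$. Finally, $\sum_{|v|\le X^{1/2}}X/|v|\ll X^{3/2}$. This proves (4.3) in this case.

**Case 2: $R\le L<X^{3/2}$.** Put
$$M=R^\delta L/X,\qquad K=R^{1+\delta},\qquad \Psi(r)=rh(r),\qquad \Phi(\xi)=\int\Psi(r)e^{-2\pi\mathrm ir\xi}\,dr.$$
Note that $1\le M\le R^\delta X^{1/2}\le K$.

We first bound $\Phi$. The step function has $O(1)$ jumps per unit interval and was smoothed at scale $1/R$. Hence
$$\|\Psi\|_2^2\ll X^2E,\qquad \|\Psi(\cdot+t)-\Psi\|_2^2\ll X^2E\min(1,|t|,R^2t^2).$$
The same bounds hold for $r\Psi(r)/X$. Integrating the second bound against $dt/t^2$ and using Plancherel's theorem gives
$$\int(1+|\xi|)\big(|\Phi|^2+X^{-2}|\Phi'|^2\big)\,d\xi\ll X^2E\log R.\tag{4.4}$$

Write $u=(\cos\theta,\sin\theta)$ and $u^\perp=(-\sin\theta,\cos\theta)$. Poisson summation gives
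$$\mathcal S_X(\ell)=\sum_{\mathbf m\in\mathbb Z^2}\int_0^{2\pi}e^{-\mathrm i\ell\theta}\,\Phi(\mathbf m\cdot u)\,d\theta.$$
The term $\mathbf m=0$ vanishes because $\ell\ne0$. The derivatives of order $a$ of $h(|z|)e^{-\mathrm i\ell\arg z}$ are $O(R^aE^{1/2})$. Thus the terms with $|\mathbf m|>K$ total $O(R^{-10}E^{1/2})$.

Let $\chi$ be smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. We may insert $\chi(\mathbf m\cdot u^\perp/M)$ in the remaining integrals with the same error. To see this, fix $r\in[X/2,2X]$ and consider the phase $\ell\theta+2\pi r\,\mathbf m\cdot u$ where $|\mathbf m\cdot u^\perp|\ge M$. Its first derivative has absolute value $\gg XM$, because $XM=R^\delta L$. Its higher derivatives are $O(XK)$, and the $a$-th derivative of the cutoff is $O((K/M)^a)$. Each integration by parts in $\theta$ therefore gains a factor
$$O\big(K/(XM^2)\big)=O(R^{-\delta}),$$
where we used $L\ge R\ge X/2$. Repeating this $O(1/\delta)$ times proves the assertion.

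By Bessel's inequality, it remains to bound $\int|G|^2d\theta$, where
$$G(\theta)=\sum_{0<|\mathbf m|\le K}\Phi(\mathbf m\cdot u)\,\chi(\mathbf m\cdot u^\perp/M).$$
A $1\times4M$ rectangle contains $O(M)$ lattice points. Hence the sum of $(1+|\mathbf m\cdot u|)^{-1}$ over the nonzero terms of $G(\theta)$ is $O(M\log R)$. Apply the Cauchy-Schwarz inequality with these weights, substitute $\xi=\mathbf m\cdot u$, and group the terms by $\nu=|\mathbf m|^2$. By (T3),
$$\int|G|^2d\theta\ll R^\delta M\log R\sum_{1\le\nu\le K^2}\int_{0<\nu-\xi^2\le4M^2}\frac{(1+|\xi|)|\Phi(\xi)|^2}{\sqrt{\nu-\xi^2}}\,d\xi.\tag{4.5}$$

First take the range $\nu-\xi^2\ge1/X$. For fixed $\xi$, the sum of $(\nu-\xi^2)^{-1/2}$ over $\nu$ is $O(X^{1/2}+M)$. By (4.4), this range contributes $O((X^{1/2}+M)X^2E\log R)$ to the sum in (4.5).

In the other range, $\xi$ lies in $J_\nu=\{\xi:\ \big||\xi|-\sqrt\nu\big|\le1/X\}$. Substituting $t=\nu-\xi^2$ bounds the integral by a constant times
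$$X^{-1/2}\sup_{J_\nu}|\Phi|^2\ll X^{1/2}\int_{J_\nu}\big(|\Phi|^2+X^{-2}|\Phi'|^2\big)\,d\xi.$$
Each $\xi$ lies in $O(1+|\xi|)$ of the sets $J_\nu$. By (4.4), this range contributes $O(X^{1/2}X^2E\log R)$.

Altogether,
$$\int|G|^2d\theta\ll R^\delta M(M+X^{1/2})X^2E\log^2R\ll R^{4\delta}LX^{3/2}E.\qquad∎$$

**Theorem 4.3.** *Under (4.1), for both measures and every $\delta>0$,*
$$\rho\ll R^{-1/4+\delta}.$$
*If also $N_1,N_2\ge\kappa R$ for a fixed $\kappa>0$, then $\rho\gg R^{-1/4}$.*

*Proof.* **Upper bound.** Let $f\in\operatorname{ran}A_0$ and $g\in\operatorname{ran}B_0$ be real unit vectors. Regard $g$ as a step function of $\theta$. Lemma 4.1 gives $\int|g|^2d\theta\ll R^{-2}$.

Distinct directions of pixels in $P$ differ by at least $R^{-2}$. As in Lemma 4.2, move each jump by at most $R^{-2}/2$ and smooth at that scale. This gives a function $\tilde g$ that agrees with $g$ at every nonzero pixel.

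Before smoothing, the steps have length $\gg1/R$. So for $L\ge R$,
$$\int|g(\theta+1/L)-g(\theta)|^2d\theta\ll(R/L)R^{-2}.$$
Smoothing multiplies the $\ell$-th Fourier coefficient by $O(\min(1,R^2/|\ell|))$. The Fourier coefficients $c_\ell$ of $\tilde g$ therefore satisfy
$$\sum_{|\ell|\le R}|c_\ell|^2\ll R^{-2},\qquad\sum_{L/2<|\ell|\le L}|c_\ell|^2\ll\frac{\min(1,R^2/L)^2}{RL}.$$

We have $\langle f,g\rangle=f(0)g(0)+\sum_\ell c_\ell\,\mathcal S(-\ell)$. By Lemma 4.1, $|g(0)|\ll R^{-1/2}$. Since $f$ has mean zero, $|\mathcal S(0)|=|f(0)|\le1$. Apply the Cauchy-Schwarz inequality and Lemma 4.2 for $L=R,2R,4R,\dots$ to obtain
$$|\langle f,g\rangle|\ll R^{-1/2}+\sum_L\min(1,R^2/L)\,R^{-1/4+\delta/2}\ll R^{-1/4+\delta}.$$

**Lower bound.** There are $\gg R$ rings contained in $R/2\le r<R$, and their widths $w$ lie in $[1/12,1/\kappa]$. By compactness and the irrationality of $\sqrt2$, at least one of $w$ and $\sqrt2\,w$ is at distance $\gg1$ from $\mathbb Z$. For each ring, choose $v\in\{(1,0),(1,1)\}$ so that $sw$ has this property, where $s=|v|$.

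For each of the two vectors $v$, form three consecutive windows, starting at the first sector boundary at or after the direction of $v$. Each window is a union of sectors, of total angle $\beta=(1/4+o(1))R^{-1/2}$.

The pixels lie on the lines $p\cdot v=j$, $j\in\mathbb Z$. These lines are $1/s$ apart, and the pixels on each line are $s$ apart. Across the three windows, the radius along a line meeting the disk increases monotonically, by less than $1/3$. Hence each boundary circle of a ring crosses these lines at most once in the three windows.

It follows that one window has no crossing in its interior. In that window the ring contains $J=O(1)$ complete segments of these lines. If the ring has outer radius $r$, each segment holds $r\beta/s+O(1)$ pixels.

Let $g$ be the indicator of this window. Its mean is $(1+o(1))\beta/(2\pi)$, and the ring has $(2\pi+o(1))rw$ pixels by (T3). The sum of $g-Cg$ over the ring is therefore
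$$\frac{r\beta}{s}(J-sw)+o(R^{1/2}),$$
which has absolute value $\gg R^{1/2}$.

One of the six windows serves in this way for $\gg R$ rings, each of which has $O(R)$ pixels. For its indicator $g$, we get $\|A_0B_0g\|^2=\|A_0g\|^2\gg R$, while $\|g\|^2\ll R^{3/2}$. ∎

### 4.2 The filtering algorithm

We next implement the averaging operators as reflections.

**Lemma 4.4.** *On states supported in $P$, each of $I-2A$, $I-2B$ and $I-2C$, and its controlled version, can be implemented with error $\eta$ using $\widetilde O(n^2+n\log(1/\eta))$ gates.*

*Proof.* Call a ring, a sector or the whole of $P$ a *class*, according to the operator.

**Labels.** Ring labels need only integer arithmetic. For sector labels, apply (T4) with $\alpha_1=p/\bar p$ and $\alpha_2=-1$. For $0<|p|\le2R$, it shows that $|\arg p-2\pi q/N_2|$ is either zero or at least $e^{-O(n^2)}$. It can be zero only if $p/\bar p$ is a root of unity in $\mathbb Q(\mathrm i)$, that is, on an axis or a diagonal. We test those cases with integers. Exact labels therefore cost $\widetilde O(n^2)$ gates.

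**Membership.** After a preparation costing $\widetilde O(n^2)$ gates, membership in a given sector can be tested with $\widetilde O(n)$ gates. For each boundary ray, use a lattice symmetry to make its slope at most 1 in absolute value, and approximate the slope within $R^{-3}$. Compute the last continued-fraction convergent of this approximation with denominator below $R$. Store the corresponding lattice direction and its exact label.

By Legendre's criterion, any pixel direction within $R^{-3}$ of the ray gives a convergent. It must be the stored one, because distinct fractions with denominators below $R$ differ by more than $R^{-2}$. For all other directions, $O(n)$ bits of the argument decide membership.

**Uniform superpositions.** We parametrize a superset of each nonempty class, at most a constant factor larger than the class.

- For a ring of outer radius $r$ and width $w$, Theorem 3.1 confines the indices $\nu$ of its pixels to an interval of length $O((r+1)(w+1))$. The same applies to $P$, with $r=w=R$.
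- For a sector, (3.4) confines the pairs $(j,i)$ to $O(R)$ values of $j$. For each $j$, the index $i$ lies in a computable cyclic interval of length $O(R\alpha)$. We use $j$ and the offset in that interval as parameters, and reject offsets that are at least $D_j$.

Round the parameter ranges up to powers of two, and mark the parameters that represent pixels of the class. By Lemma 4.1, a constant fraction is marked. Prepare the uniform superposition of parameters, apply (T2), and convert parameters to pixels by (T1). Controlled on the label, this gives a unitary $U$ that prepares the uniform superposition on the class, with clean workspace, up to a phase and an error $\eta/4$.

**Reflection.** Compute the label of the input pixel and the stored data. Apply $U(I-2|0\rangle\langle0|)U^\dagger$ to the pixel register and the workspace of $U$, and then uncompute the stored data and the label.

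The unknown phase cancels. The middle operator is thus within $\eta$ of the reflection in the uniform state of the class. That reflection preserves the span of the class, so the uncomputation is exact for it. For the controlled version, control the factor $I-2|0\rangle\langle0|$. ∎

Since $AC=BC=C$, we have
$$I-2A_0=(I-2A)(I-2C),\qquad I-2B_0=(I-2B)(I-2C).$$
Apply either reflection under the control of a fresh flag qubit, with a Hadamard gate on the flag before and after. The branch with flag 0 then receives $I-A_0$ or $I-B_0$, with no loss of normalization. This gives Algorithm 2.

> **Algorithm 2: Removal of circular and azimuthal banding noise**
>
> **Input:** An image $x$ on $P$, as an array or a normalized quantum state; the grid parameters $N_1,N_2,\gamma$; an accuracy $0<\varepsilon<1/2$.
>
> **Output:** An approximation to $\Pi x$.
>
> 1. Set $T=1+\lceil3\log(2/\varepsilon)/\log R\rceil$.
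> 2. Repeat $T$ times: replace $x$ by $(I-A_0)x$, and then by $(I-B_0)x$. For an array, subtract the means directly. For a state, use flag qubits and Lemma 4.4 with $\eta=\varepsilon/(8T)$.
> 3. Return $x$. For a state, accept if all flag and workspace qubits are 0.

**Theorem 4.5.** *Assume (4.1), with either measure.*

*(a) The quantum version of Algorithm 2 uses $\widetilde O(\log^2(R/\varepsilon))$ gates. For every unit vector $x$, its unnormalized accepted output is within $\varepsilon$ of $\Pi x$.*

*(b) Given the ring and sector labels of the pixels, the classical version computes $\Pi x$ within $\varepsilon\|x\|$ using*
$$O\Big(R^2\Big(1+\frac{\log(1/\varepsilon)}{\log R}\Big)\Big)$$
*arithmetic operations. For $\varepsilon=R^{-O(1)}$, this is $O(R^2)$, which is optimal.*

*Proof.* We use the standard bound for alternating projections [13],
$$\big\|\big((I-B_0)(I-A_0)\big)^T-\Pi\big\|\le\rho^{2T-1}.$$
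To verify it, use Jordan's lemma to split $\ell^2(P)$ into orthogonal subspaces of dimension at most two that are invariant under $A_0$ and $B_0$. On a one-dimensional block, the product equals $\Pi$. On an irreducible two-dimensional block, $\Pi=0$ and the ranges of $A_0$ and $B_0$ are lines whose angle has cosine $c\le\rho$. Their orthogonal complements meet at the same angle, so the $T$-th power has norm $c^{2T-1}$.

Theorem 4.3 gives $\rho\le R^{-1/5}$ for large $R$, and hence $\rho^{2T-1}\le\varepsilon/2$. Each classical repetition costs $O(R^2)$ operations, and writing the output alone requires $\Omega(R^2)$. This proves (b).

The circuit uses $4T$ reflections, whose errors add up to at most $\varepsilon/2$. Since $T=O(1+n^{-1}\log(1/\varepsilon))$, its size is
$$T\cdot\widetilde O\big(n^2+n\log(T/\varepsilon)\big)=\widetilde O\big(\log^2(R/\varepsilon)\big).\qquad∎$$

**Remark 4.6.**

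1. The circuit accepts with probability $\|\Pi x\|^2/\|x\|^2+O(\varepsilon)$. For an image with values in $[0,255]$ and mean $\mu>0$, we have $\|\Pi x\|^2\ge\|Cx\|^2\ge(\mu/255)\|x\|^2$. The acceptance probability is therefore at least $\mu/255-O(\varepsilon)$, whatever the size of the image.
2. If only one kind of noise is present, a single application of $I-A_0$ or $I-B_0$ cancels it.
3. Like the filter of [6], $\Pi$ also removes any part of the true image that has the form of banding noise. This part cannot be distinguished from noise without further assumptions on the image.

### 4.3 Examples

The following examples are worked by hand. No simulations were performed.

**Detail retained.** The examples in [6] use $R=256$, $N_1=256$ and $N_2=512$. Here $|P|\ge\pi(256-1/\sqrt2)^2>204{,}000$. The output of their algorithm is constant on each of the $131{,}072$ cells, so more than $72{,}000$ dimensions of the image are lost. The kernel of $\Pi$ has dimension at most $N_1+N_2-2=766$, and $\Pi$ is the identity on its orthogonal complement.

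**Airy pattern noise.** Let $Z(r)=I_0\,(2J_1(\omega r)/(\omega r))^2$. The formula
$$\frac{2J_1(y)}{y}=\frac2\pi\int_{-1}^1\sqrt{1-t^2}\cos(yt)\,dt$$
gives $|Z'|\le I_0\omega$. Under the uniform radial measure, $Z$ is therefore within $I_0\omega R/N_1$ of a function constant on rings. The projection $\Pi-C$ annihilates that function. Apart from its mean, the Airy noise left by $\Pi$ thus has root mean square at most $I_0\omega R/N_1$.

## 5 Conclusion

We have shown that polar Walsh image processing can be carried out without resampling. An explicit matching of pixels to polar cells gives an exactly orthogonal polar Walsh transform, with a circuit of nearly optimal size $\widetilde O(\log R)$.

For banding noise, we determined the sharp exponent $-1/4$ of the correlation between rings and sectors on the pixel lattice. A bounded number of averaging passes therefore gives the exact noise-cancelling projection to any inverse-polynomial accuracy. This takes linear time for a classical image and $\widetilde O(\log^2R)$ gates for a quantum one.

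The bounds are asymptotic, and we have not optimized their constants. The filter analysis assumes that the bands are centered on a pixel, as in [6].

## Data availability statement

This work is theoretical and uses no data.
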